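\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\TS}{\mathsf{T_{\!1}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\defeq}{\overset{\mathsf{def}}{=}}

\title{Zero-closed Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

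\begin{document}

\begin{abstract}
A semigroup $X$ is {\em zero-closed} if no Hausdorff semigroup topology on $X\cup\{0\}$ makes the adjoined zero non-isolated. It is {\em polybounded} if it is covered by the solution sets of finitely many equations $a_0xa_1\cdots xa_n=b$. These two properties coincide for countable groups, and Banakh and Rega asked whether they coincide for Polish groups. We give a negative answer in ZFC by two explicit examples, one virtually nilpotent and the other locally compact. The second comes from a characterization of zero-closed restricted products of finite groups. On the positive side, we prove in ZFC that zero-closed compact semigroups and zero-closed $\sigma$-compact locally compact groups have the weaker property of polyfiniteness. This solves another problem of Banakh and Rega.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The existence of a topology of a prescribed kind on an algebraic structure is often decided by equations in one unknown. The model result is due to Markov \cite{Markov}: a countable group carries only the discrete Hausdorff group topology if and only if its non-identity elements form a finite union of solution sets of such equations. This paper deals with a similar link, between equations and the possibility of attaching a non-isolated zero to a group.

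All semigroups below are nonempty. We write $X^0$ and $X^1$ for the semigroups obtained from a semigroup $X$ by adjoining a new zero and a new identity, respectively. A topology on a semigroup is a {\em semigroup topology} if it makes the multiplication jointly continuous.

\begin{definition*}
Let $\C$ be a class of topological semigroups. A semigroup $X$ is called
\begin{itemize}
\item {\em $\C$-closed} if $X$ is closed in each $Y\in\C$ that contains $X$ as a discrete subsemigroup;
\item {\em zero-closed} if $X$ is closed in $(X^0,\tau)$ for each Hausdorff semigroup topology $\tau$ on $X^0$.
\end{itemize}
\end{definition*}

The classes $\C$ relevant to us are $\TS$, consisting of all $T_1$ topological semigroups, and its subclass $\Zero$ of zero-dimensional ones. Zero-closedness is a property of an abstract semigroup. When we call a Polish or compact group zero-closed, we refer to its underlying group.

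A {\em semigroup polynomial of degree} $n\ge1$ on $X$ is a map $f:X\to X$, $f:x\mapsto a_0xa_1\cdots xa_n$, with coefficients $a_0,\dots,a_n\in X^1$. The fibers $f^{-1}(b)$ of semigroup polynomials are called {\em algebraic sets}. The least number of algebraic sets needed to cover $X$ is denoted by $\cov(\A_X)$. A subset of $X$ is {\em polybounded in $X$} if finitely many algebraic sets cover it.

\begin{definition*}
A semigroup $X$ is called
\begin{itemize}
\item {\em polybounded} if $\cov(\A_X)$ is finite;
\item {\em polyfinite} if there are $d\in\IN$ and a finite set $F\subseteq X$ such that any two points of $X$ are sent into $F$ by a single semigroup polynomial of degree at most $d$.
\end{itemize}
\end{definition*}

These notions were introduced by Banakh and Bardyla in \cite{CCCS} and \cite{ACS}, respectively. They proved there that every group satisfies the implications
$$
\mbox{polyfinite}\ \Leftarrow\ \mbox{polybounded}\ \Ra\ \mbox{$\TS$-closed}\ \Ra\ \mbox{$\Zero$-closed}\ \Ra\ \mbox{zero-closed},
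$$
and that in the countable case the last three of them can be reversed \cite{CCCS}.

\begin{theorem}[Banakh--Bardyla]\label{t:countable}
Every countable zero-closed semigroup is polybounded.
\end{theorem}

Countability matters here. Under the assumption $2^\kappa=\kappa^+$, Banakh \cite{BanS} adapted a transfinite small cancellation construction of Shelah \cite{Shelah} to produce a zero-closed group of cardinality $\kappa^+$ which is not polybounded. (Groups with Shelah's generation property were later obtained in ZFC by Po\'or and Rinot \cite{PR}.) Banakh's group admits no non-discrete Hausdorff group topology, so one could hope that Theorem~\ref{t:countable} survives in the presence of a good topology. The following results of \cite{BR} support this hope. In them $\mathfrak c$ is the cardinality of the continuum, while $\cov(\M)$ and $\cov(\overline{\mathcal N})$ are the least sizes of covers of the real line by meager sets and by closed null sets, respectively.

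\begin{theorem}[Banakh--Rega]\label{t:BR} Let $X$ be a zero-closed semigroup.
\begin{enumerate}
\item $\cov(\A_X)<\max\{2,|X|\}$.
\item Assume $\cov(\M)=\mathfrak c$. If $X$ has a compact Hausdorff semigroup topology, or a separable complete metric for which all shifts are non-expanding, then $X$ is polybounded.
\item Assume $\cov(\overline{\mathcal N})=\mathfrak c$. If $X$ has a compact Hausdorff semigroup topology, then $X$ is polyfinite.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:BR} led Banakh and Rega to three questions, see Problems 1--3 in \cite{BR}.

\begin{problem}\label{p1} Must a zero-closed Polish group be polybounded, at least under $\cov(\M)=\mathfrak c$?
\end{problem}

\begin{problem}\label{p2} Does ZFC prove that zero-closed compact Hausdorff groups are polybounded?
\end{problem}

\begin{problem}\label{p3} Must a zero-closed compact Hausdorff group be polyfinite?
\end{problem}

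We solve Problems~\ref{p1} and \ref{p3} in ZFC. The answer to Problem~\ref{p1} is negative, even if polyboundedness is weakened to polyfiniteness or to $\Zero$-closedness.

\begin{theorem}\label{t:main1} There exists a Polish group $G$ such that
\begin{enumerate}
\item $G$ has a subgroup of index $2$ which is nilpotent of class $2$;
\item $G$ is zero-closed;
\item $G$ is neither polyfinite nor $\Zero$-closed, and hence is not polybounded.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{t:BR}(2), one might expect local compactness to rule out such examples. For polyboundedness it does not.

\begin{theorem}\label{t:main2} There exists a totally disconnected locally compact Polish group which is zero-closed but not polybounded.
\end{theorem}

The group in Theorem~\ref{t:main2} is a restricted product of the groups $\PGL_2(\IF_p)$. Given finite groups $G_n$ and subgroups $H_n\subseteq G_n$ for $n\in\w$, the {\em restricted product} of the pairs $(G_n,H_n)$ is the group
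$$\textstyle G\defeq\big\{x\in\prod_{n\in\w}G_n: x(n)\in H_n\mbox{ for all but finitely many $n$}\big\}.$$
It carries a unique group topology in which the compact group $K\defeq\prod_{n\in\w}H_n$ is an open subgroup. This topology is Polish, locally compact and totally disconnected.

\begin{theorem}\label{t:restricted} Let $G$ be the restricted product of pairs $(G_n,H_n)$ of finite groups. If the subgroup $K=\prod_{n\in\w}H_n$ is polybounded in $G$, then the following conditions are equivalent:
\begin{enumerate}
\item $G$ is zero-closed;
\item there is $d\in\IN$ such that, for all but finitely many $n$, each $x\in G_n$ satisfies $h_1xh_2x\cdots h_dx=1$ for some $h_1,\dots,h_d\in H_n$.
\end{enumerate}
\end{theorem}

Under $\cov(\M)=\mathfrak c$ the assumption on $K$ follows from (1), so in that case we get a description of all zero-closed restricted products of finite groups, see Corollary~\ref{c:restricted}.

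Our last theorem answers Problem~\ref{p3} affirmatively. It removes the set-theoretic hypothesis from Theorem~\ref{t:BR}(3) and also applies to non-compact groups.

\begin{theorem}\label{t:main3} A zero-closed semigroup $X$ is polyfinite in each of the following cases:
\begin{enumerate}
\item $X$ is a $\sigma$-compact locally compact Hausdorff topological group;
\item $X$ is a compact Hausdorff topological semigroup.
\end{enumerate}
\end{theorem}

\begin{remark} Theorem~\ref{t:main3}(1) is sharp in several respects. By Theorem~\ref{t:main2}, its conclusion cannot be strengthened to polyboundedness. The group from Theorem~\ref{t:main1} shows that the statement fails for Polish groups. The same group with the discrete topology shows that $\sigma$-compactness cannot be dropped.
\end{remark}

We do not solve Problem~\ref{p2}. Theorem~\ref{t:main3} only reduces it to the case of polyfinite groups.

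Both of our examples rest on one observation. A neighborhood of a non-isolated zero meets the image of every semigroup polynomial, and in our groups this forces it to meet all cosets of a certain countable subgroup. The Baire Theorem then leaves enough freedom to find, inside the neighborhood, a solution of a fixed equation in several unknowns.

Theorem~\ref{t:main1} is proved in Section~\ref{s:Heis}. In Section~\ref{s:compactly} we establish a necessary condition for the zero-closedness of a $\sigma$-compact group. Theorems~\ref{t:restricted}, \ref{t:main2} and \ref{t:main3} are proved in Sections~\ref{s:restricted}, \ref{s:PGL} and \ref{s:polyfinite}, respectively.

\section{Preliminaries}

We put $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$. For a subset $S$ of a semigroup and $n\in\IN$, let
$$S^{[n]}\defeq\{s_1\cdots s_n:s_1,\dots,s_n\in S\}.$$
Topological groups are assumed to be Hausdorff. From now on, ``polynomial'' means ``semigroup polynomial''. Compositions and shifts of polynomials are polynomials. In a group, shifts of algebraic sets are algebraic, and each algebraic set has the form $f^{-1}(1)$ for some polynomial $f$.

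\subsection{Products of conjugates}

For an element $y$ of a group $G$ and $d\in\IN$, let
$$P_d(y)\defeq\{(c_1yc_1^{-1})\cdots(c_kyc_k^{-1}):1\le k\le d,\ c_1,\dots,c_k\in G\}.$$
Observe that $y'\in P_{d'}(y)$ implies $P_d(y')\subseteq P_{dd'}(y)$. For a polynomial $f(x)=a_0xa_1\cdots xa_k$ on $G$ and $u,y\in G$, we have the identity
\begin{equation}\label{eq:conj}
f(uy)=(c_1yc_1^{-1})\cdots(c_kyc_k^{-1})\,f(u),\quad\mbox{where } c_i=a_0ua_1u\cdots a_{i-1}u.
\end{equation}

\begin{lemma}\label{l:pf} Let $G$ be a group and $d\in\IN$. If $1\in P_d(y)$ for all $y\in G$, then for any $u,v\in G$ there is a polynomial $f$ of degree at most $d$ with $f(u)=f(v)=1$. In particular, $G$ is polyfinite.
\end{lemma}

\begin{proof} Choose $k\le d$ and $c_1,\dots,c_k\in G$ with $(c_1u^{-1}vc_1^{-1})\cdots(c_ku^{-1}vc_k^{-1})=1$. The polynomial $f(x)=(c_1u^{-1}xc_1^{-1})\cdots(c_ku^{-1}xc_k^{-1})$ is as required.
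\end{proof}

\subsection{Neighborhoods of zero}

The next lemma is our only tool for proving zero-closedness.

\begin{lemma}\label{l:V} Let $G$ be a group which is not zero-closed. For every polynomial $g$ on $G$ and every $d\in\IN$ there is a set $V\subseteq G$ such that
\begin{enumerate}
\item $1\notin g[V^{[d]}]$;
\item $V\cap f[G]\ne\emptyset$ for every polynomial $f$ on $G$.
\end{enumerate}
\end{lemma}

\begin{proof} Fix a Hausdorff semigroup topology on $G^0$ in which each neighborhood of $0$ meets $G$. The formula defining a polynomial on $G$ also defines a continuous self-map of $G^0$ that fixes $0$. Since $g(0\cdots0)=0\ne1$, there is a neighborhood $W$ of $0$ with $1\notin g[W^{[d]}]$. Put $V=W\cap G$. For any polynomial $f$, the set $f^{-1}[W]$ is a neighborhood of $0$. So it contains some $x\in G$, and then $f(x)\in V$.
\end{proof}

We also need the following fact from \cite[\S4]{BR}. It is proved by pulling back the neighborhoods of zero.

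\begin{lemma}[Banakh--Rega]\label{l:image} Homomorphic images of zero-closed semigroups are zero-closed.
\end{lemma}

\section{Proof of Theorem~\ref{t:main1}}\label{s:Heis}

Let $A=\bigoplus_{n\in\w}\IZ$ with the discrete topology, and let $B=\IZ^\w$ with the product topology. The pairing
$$A\times B\to\IZ,\quad \langle a,b\rangle=\sum_{n\in\w}a(n)b(n),$$
is bilinear and locally constant. Therefore the space $N=A\times B\times\IZ$ with the operation
$$(a,b,t)(a',b',t')=(a+a',\,b+b',\,t+t'+\langle a,b'\rangle)$$
is a Polish group, nilpotent of class $2$. The map $(a,b,t)\mapsto(-a,-b,t)$ is a continuous automorphism of $N$ of order $2$. Let $G=N\rtimes\langle\iota\rangle$ be the corresponding semidirect product, so that
$$\iota^2=1\quad\mbox{and}\quad\iota(a,b,t)\iota=(-a,-b,t).$$
Then $G$ is a Polish group in which $N$ is an open subgroup of index $2$. The element $z=(0,0,1)$ is central in $G$ and has infinite order. For $x=(a,b,t)\in N$ we have
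\begin{equation}\label{eq:iota}
(x\iota)^2=(a,b,t)(-a,-b,t)=(0,0,2t-\langle a,b\rangle).
\end{equation}

\begin{claim} The group $G$ is zero-closed.
\end{claim}

\begin{proof} Suppose not. Applying Lemma~\ref{l:V} to the polynomial $x\mapsto(x\iota)^2$ and $d=2$, we get a set $V\subseteq G$ that meets the image of every polynomial and satisfies
\begin{equation}\label{eq:uv}
(uv\iota)^2\ne1\quad\mbox{for all }u,v\in V.
\end{equation}

For every $x\in G$ we have $x^2\in N$, and hence $(x^2\iota)^2\in\langle z\rangle$ by \eqref{eq:iota}. So for any $(a,b)\in A\times B$ the image of the polynomial $x\mapsto (a,b,0)(x^2\iota)^2$ lies in $\{(a,b,t):t\in\IZ\}$. Consequently,
\begin{equation}\label{eq:cosets}
\mbox{for every $(a,b)\in A\times B$ there is $t\in\IZ$ with $(a,b,t)\in V$.}
\end{equation}

In particular, $B$ is the union of the countably many sets $B_t=\{b\in B:(0,b,t)\in V\}$. By the Baire Theorem, there are $t\in\IZ$, $m\in\w$ and $p\in B$ such that the closure of $B_t$ contains the set
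$$O=\{b\in B:b(n)=p(n)\mbox{ for all }n<m\}.$$
Let $a\in A$ be the characteristic function of $\{m\}$. By \eqref{eq:cosets}, there is $s\in\IZ$ such that $u=(a,0,s)\in V$. The set $\{b\in O:b(m)=-2s-2t\}$ is nonempty and open, so it contains some $b\in B_t$. Then $v=(0,b,t)$ belongs to $V$ and $uv=(a,b,s+t+b(m))$. Formula \eqref{eq:iota} now gives
$$(uv\iota)^2=(0,0,2s+2t+b(m))=1,$$
which contradicts \eqref{eq:uv}.
\end{proof}

\begin{claim} The group $G$ is neither polyfinite nor $\Zero$-closed.
\end{claim}

\begin{proof} Suppose that a finite set $F$ witnesses the polyfiniteness of $G$. For each $j\in\IN$ take a polynomial $f$ with $\{f(1),f(z^j)\}\subseteq F$, and let $k\ge1$ be its degree. Since $z$ is central, $z^{jk}=f(z^j)f(1)^{-1}\in FF^{-1}$. So the finite set $FF^{-1}$ contains powers of $z$ with arbitrarily large exponents, which is impossible.

Banakh and Bardyla proved that each central element of a $\Zero$-closed semigroup has an idempotent power, see \cite[\S5]{BB} or \cite[Theorem 1.8(1)]{ACS}. The element $z$ has no such power, so $G$ is not $\Zero$-closed.
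\end{proof}

Polybounded semigroups are polyfinite \cite[Lemma 2.2]{ACS}, so $G$ is not polybounded. This completes the proof of Theorem~\ref{t:main1}.

\section{Equations with coefficients in a compact set}\label{s:compactly}

The following property will be used in the proofs of Theorems~\ref{t:restricted} and \ref{t:main3}.

\begin{definition} A topological group $G$ is called {\em compactly polybounded} if there are $d\in\IN$ and a compact set $C\subseteq G$ such that each $x\in G$ satisfies $c_1xc_2x\cdots c_kx=1$ for some $k\in\{1,\dots,d\}$ and $c_1,\dots,c_k\in C$.
\end{definition}

Every compact group $G$ is compactly polybounded, with $C=G$ and $d=1$. The proof of the next lemma follows the scheme of \cite[Theorem 6.4]{CCCS} and \cite[Theorem 2]{BR}, with compact sets in place of finite ones.

\begin{lemma}\label{l:cp} Every zero-closed $\sigma$-compact topological group $G$ is compactly polybounded.
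\end{lemma}

\begin{proof} Write $G=\bigcup_{m\in\IN}B_m$ with each $B_m$ compact, and suppose that $G$ is not compactly polybounded. Then we can choose recursively compact sets $C_m=C_m^{-1}\ni1$ and points $x_m\in G$ such that for every $m\in\IN$:
\begin{enumerate}
\item[(i)] $B_m\subseteq C_m$ and $(C_m\cup\{x_m\})^{[m]}\subseteq C_{m+1}$;
\item[(ii)] $c_1x_m\cdots c_kx_m\ne1$ whenever $1\le k\le m$ and $c_1,\dots,c_k\in C_m^{[m]}$.
\end{enumerate}
By (i), the sets $C_m$ increase and cover $G$.

For $1\le l\le m$, let $W(m,l)$ be the set of all products of at most $l$ factors from $C_m\cup\{x_m\}$ in which at least one factor is $x_m$. By (i), $W(m,l)\subseteq C_{m+1}$. Moreover,
\begin{equation}\label{eq:W}
W(m,l)\cap C_m=\emptyset.
\end{equation}
Indeed, let such a product $u_1\cdots u_j$ be equal to some $c\in C_m$. The product $c^{-1}u_1\cdots u_j=1$ has at most $m$ factors $x_m$ and at most $m$ other factors, all of which lie in $C_m$. Permuting it cyclically so that it ends with $x_m$, we obtain an equality forbidden by (ii).

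For $r\in\w$ put
$$U_r=\bigcup_{m\ge2^r}W\big(m,\lfloor m/2^r\rfloor\big).$$
These sets are nonempty and decrease with $r$. We check that
\begin{enumerate}
\item[(a)] $U_{r+1}U_{r+1}\subseteq U_r$;
\item[(b)] if $g\in C_{2^r}$, then $g\notin U_r$ and $gU_{r+1}\cup U_{r+1}g\subseteq U_r$.
\end{enumerate}
Take $m\ge2^{r+1}$ and put $l=\lfloor m/2^{r+1}\rfloor$. Since $l+1\le 2l\le\lfloor m/2^r\rfloor$, the product, in either order, of an element of $W(m,l)$ and an element of $W(m,l)\cup C_m$ belongs to $U_r$. As $W(m',l')\subseteq C_m$ for $m'<m$, this gives (a). As $C_{2^r}\subseteq C_m$, it also gives the inclusion in (b). The relation $g\notin U_r$ follows from \eqref{eq:W}.

Each $g\in G$ lies in $C_{2^r}$ for all large $r$. So by (a) and (b), the family
$$\big\{\{g\}:g\in G\big\}\cup\big\{\{0\}\cup U_r:r\in\w\big\}$$
is a base of a Hausdorff semigroup topology on $G^0$ in which $0$ is not isolated. This contradicts the zero-closedness of $G$.
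\end{proof}

\section{Zero-closed restricted products}\label{s:restricted}

In this section $G$ is the restricted product of pairs $(G_n,H_n)$ of finite groups, and $K=\prod_{n\in\w}H_n$. We identify each $G_n$ with the corresponding subgroup of $G$, and denote by $A=\bigoplus_{n\in\w}G_n$ the countable group of finitely supported elements. For $m\in\w$ let
$$K_m=\{x\in K:x(n)=1\mbox{ for }n<m\},\quad A_m=\{x\in A:x(n)=1\mbox{ for }n<m\},$$
and $\mu_m=\prod_{n<m}|G_n|$. The subgroups $K_m$ form a neighborhood base at the identity of $G$. Raising to the power $\mu_m$ maps $K$ into $K_m$ and $A$ into $A_m$.

\begin{lemma}\label{l:g} If $K$ is polybounded in $G$, then there is a polynomial $g$ on $G$ such that $g[K]=\{1\}$ and $g[G]\subseteq A$.
\end{lemma}

\begin{proof} Algebraic sets are closed in $G$. As finitely many of them cover $K$, one of them, say $f^{-1}(1)$, contains a coset $pK_m$ with $p\in K$. The polynomial $g(x)=f(px^{\mu_m})$ satisfies $g[K]=\{1\}$.

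The $n$-th coordinate of $g(x)$ depends only on $x(n)$, so it equals $1$ whenever $x(n)\in H_n$. For each $x\in G$ this happens for all but finitely many $n$. Hence $g(x)\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:restricted}]
$(1)\Ra(2)$. The group $G$ is $\sigma$-compact, so by Lemma~\ref{l:cp} it is compactly polybounded. Let $C$ and $d_0$ witness this. Finitely many cosets of $K$ cover $C$, so there is $m$ such that $c(n)\in H_n$ for all $c\in C$ and $n\ge m$.

Given $n\ge m$ and $x\in G_n$, choose $k\le d_0$ and $c_1,\dots,c_k\in C$ with $c_1x\cdots c_kx=1$. Take the $n$-th coordinate of this equality and raise it to the power $d_0!/k$. This yields condition (2) with $d=d_0!$.
\smallskip

$(2)\Ra(1)$. Let $d$ be as in (2) and $g$ be as in Lemma~\ref{l:g}. Suppose that $G$ is not zero-closed. Lemma~\ref{l:V} provides a set $V\subseteq G$ that meets the image of every polynomial and satisfies $1\notin g[V^{[2d]}]$. Since $g[K]=\{1\}$, we have
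\begin{equation}\label{eq:K}
V^{[2d]}\cap K=\emptyset.
\end{equation}

For each $k\in K$, the image of the polynomial $x\mapsto g(x)k$ lies in $Ak$. So $K$ is the union of the countably many sets
$$D_a=\{k\in K:ak\in V\},\quad a\in A.$$
By the Baire Theorem, there are $a\in A$, $p\in K$ and $m\in\w$ such that the closure of $D_a$ contains $pK_m$. Increasing $m$, we may assume that for every $n\ge m$ we have $a(n)=1$ and the property in (2) holds for $n$. Define $c\in A$ by
$$c(n)=\begin{cases}a(n)p(n)&\mbox{if $n<m$};\\ 1&\mbox{if $n\ge m$}.\end{cases}$$

The image of the polynomial $x\mapsto c^{-1}g(x)^{\mu_m}$ lies in $c^{-1}A_m$. Hence there is $b\in A_m$ with $c^{-1}b\in V$. Fix $l>m$ such that $b(n)=1$ for all $n\ge l$. For each $n$ with $m\le n<l$, condition (2) gives elements $h_{n,1},\dots,h_{n,d}\in H_n$ such that
$$h_{n,1}b(n)\cdots h_{n,d}b(n)=1.$$
For every $j\in\{1,\dots,d\}$, the set
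$$\{k\in pK_m:k(n)=h_{n,j}\mbox{ whenever }m\le n<l\}$$
is nonempty and open, so it contains a point $k_j\in D_a$. Consider the element
$$y=(ak_1)(c^{-1}b)(ak_2)(c^{-1}b)\cdots(ak_d)(c^{-1}b)\in V^{[2d]}.$$
Its coordinates are as follows:
\begin{itemize}
\item if $n<m$, then $y(n)=\big(a(n)p(n)c(n)^{-1}\big)^d=1$;
\item if $m\le n<l$, then $y(n)=h_{n,1}b(n)\cdots h_{n,d}b(n)=1$;
\item if $n\ge l$, then $y(n)=k_1(n)\cdots k_d(n)\in H_n$.
\end{itemize}
Thus $y\in K$, contrary to \eqref{eq:K}.
\end{proof}

\begin{corollary}\label{c:restricted} Assume $\cov(\M)=\mathfrak c$. The restricted product $G$ is zero-closed if and only if $K$ is polybounded in $G$ and condition \textup{(2)} of Theorem~\ref{t:restricted} holds.
\end{corollary}

\begin{proof} By Theorem~\ref{t:restricted}, it suffices to show that $K$ is polybounded in $G$ whenever $G$ is zero-closed. Since $|G|\le\mathfrak c$, Theorem~\ref{t:BR}(1) gives $\cov(\A_G)<\mathfrak c=\cov(\M)$. A nonempty compact metrizable space is not a union of fewer than $\cov(\M)$ nowhere dense sets. Hence some algebraic set contains a nonempty open subset of $K$, and finitely many shifts of this algebraic set cover $K$.
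\end{proof}

\section{Proof of Theorem~\ref{t:main2}}\label{s:PGL}

Let $(p_n)_{n\in\w}$ be the increasing enumeration of the primes. Put $G_n=\PGL_2(\IF_{p_n})$, and let $H_n\subseteq G_n$ be the image of the group of invertible matrices that are diagonal or antidiagonal. Let $G$ be the restricted product of the pairs $(G_n,H_n)$. It is a totally disconnected locally compact Polish group.

We shall use the following consequence of the Cayley--Hamilton Theorem: the square of a $2\times2$ matrix with trace zero is scalar.

\begin{lemma}\label{l:PGLzc} The group $G$ is zero-closed.
\end{lemma}

\begin{proof} Let $w\in K$ be the element whose coordinates are all represented by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $x\in K$, each coordinate of $x^2$ is represented by a diagonal matrix. So each coordinate of $x^2w$ is represented by an antidiagonal matrix, and $(x^2w)^2=1$. Thus $K$ is polybounded in $G$.

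It remains to verify condition (2) of Theorem~\ref{t:restricted}, which we do with $d=2$. Let $x=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ be an invertible matrix over $\IF_{p_n}$. At least one of the products $\alpha\delta$ and $\beta\gamma$ is nonzero. Put
$$h=\begin{pmatrix}\delta&0\\0&-\alpha\end{pmatrix}\mbox{ if $\alpha\delta\ne0$},\qquad
h=\begin{pmatrix}0&\beta\\-\gamma&0\end{pmatrix}\mbox{ otherwise}.$$
In both cases $h$ represents an element of $H_n$, and $hx$ has trace zero. Therefore $hxhx=1$ in $G_n$.
\end{proof}

The next lemma is an instance of the known fact that the groups $\PGL_2(\IF_p)$ have no short identities with constants, cf.\ \cite{BST}. We include the standard leading coefficient argument.

\begin{lemma}\label{l:noid} Let $d\in\IN$, and let $p\ge d+2$ be a prime. No polynomial of degree $d$ on $\PGL_2(\IF_p)$ is identically equal to $1$.
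\end{lemma}

\begin{proof} Let $f(x)=a_0xa_1\cdots xa_d$, where $a_0,\dots,a_d$ are invertible matrices. We need an invertible matrix $x$ for which $f(x)$ is not scalar.

Fix a nonzero column $u\in\IF_p^2$. For $1\le i<d$, the rows $v$ with $va_iu=0$ form a line. There are $p+1>d-1$ lines in the plane of rows, so some nonzero row $v$ satisfies $va_iu\ne0$ for all these $i$. For $t\in\IF_p$ let $x_t=I+t\,uv$. Since $\det x_t=1+t\,vu$, the matrix $x_t$ is invertible for at least $p-1$ values of $t$.

Expanding $f(x_t)$ in powers of $t$, we see that the coefficient of $t^d$ is
$$R=(va_1u)\cdots(va_{d-1}u)\cdot a_0uva_d.$$
This matrix has rank one and hence is not scalar. Choose a linear functional $\lambda$ on the space of matrices with $\lambda(I)=0\ne\lambda(R)$. Then $\lambda(f(x_t))$ is given by an element of $\IF_p[t]$ of degree $d$, which has at most $d<p-1$ roots. So for some $t$ the matrix $x_t$ is invertible and $f(x_t)$ is not scalar.
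\end{proof}

\begin{lemma}\label{l:PGLnp} The group $G$ is not polybounded.
\end{lemma}

\begin{proof} Let $f_1,\dots,f_r$ be polynomials on $G$. Choose distinct numbers $n_1,\dots,n_r\in\w$ such that $p_{n_i}\ge\deg(f_i)+2$ for all $i$. By Lemma~\ref{l:noid}, for each $i$ there is $x_i\in G_{n_i}$ such that the $n_i$-th coordinate of $f_i(x_i)$ is not $1$. The element $x=x_1\cdots x_r$ has $x(n_i)=x_i$, so $f_i(x)\ne1$ for all $i$. Hence the sets $f_i^{-1}(1)$ do not cover $G$.
\end{proof}

Lemmas~\ref{l:PGLzc} and \ref{l:PGLnp} prove Theorem~\ref{t:main2}.

\section{Proof of Theorem~\ref{t:main3}}\label{s:polyfinite}

We first show that small elements have a short trivial product of conjugates, and then pass from small elements to arbitrary ones. The first step uses a Cantor scheme. A similar scheme, built from central elements, appears in the proof of \cite[Theorem 7.1(5)]{ACS}.

\begin{lemma}\label{l:Cantor} Let $G$ be a $\sigma$-compact locally compact group with $\cov(\A_G)<\mathfrak c$. Then there are $d\in\IN$ and a neighborhood $O$ of the identity such that $1\in P_d(y)$ for all $y\in O$.
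\end{lemma}

\begin{proof} Suppose not. Fix an increasing sequence $(C_n)_{n\in\IN}$ of compact sets such that each compact subset of $G$ lies in some $C_n$. Let $Y_n$ be the set of all $y\in G$ such that
$$(c_1yc_1^{-1})\cdots(c_kyc_k^{-1})\ne1\quad\mbox{whenever $1\le k\le n$ and $c_1,\dots,c_k\in C_n$}.$$
The sets $Y_n$ decrease. They are open, because the sets $C_n$ are compact. By our supposition, each $Y_n$ meets every neighborhood of the identity.

We construct nonempty open sets $O_s\subseteq G$, indexed by finite binary sequences $s$, such that $\overline{O_\emptyset}$ is compact and, for every $s$ of length $j$,
$$\overline{O_{s0}}\cup\overline{O_{s1}}\subseteq O_s\quad\mbox{and}\quad O_{s0}^{-1}O_{s1}\subseteq Y_{j+1}.$$
Given $O_s$, pick $u\in O_s$ and $y\in Y_{j+1}\cap u^{-1}O_s$. Since $Y_{j+1}$ is open, sufficiently small open neighborhoods of $u$ and $uy$ serve as $O_{s0}$ and $O_{s1}$. By compactness, for each $t\in\{0,1\}^\w$ we can choose a point $x_t\in\bigcap_{j\in\w}O_{t{\restriction}j}$.

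\begin{claim}\label{cl:finite} For each algebraic set $S\subseteq G$, the set $\{t\in\{0,1\}^\w:x_t\in S\}$ is finite.
\end{claim}

\begin{proof} Let $S=f^{-1}(1)$, where $f(x)=a_0xa_1\cdots xa_k$. Choose $n\ge k$ such that $C_n$ contains the elements $a_0ua_1u\cdots a_{i-1}u$ for all $u\in\overline{O_\emptyset}$ and $1\le i\le k$.

Let $t\ne t'$ be such that $x_t,x_{t'}\in S$, and let $j$ be the first place where $t$ and $t'$ differ. We may assume that $t(j)=0$. Then $y=x_t^{-1}x_{t'}$ belongs to $Y_{j+1}$. On the other hand, $f(x_ty)=f(x_t)$, so identity \eqref{eq:conj} shows that $y\notin Y_n$. Therefore $j<n$. It follows that at most $2^n$ sequences $t$ satisfy $x_t\in S$.
\end{proof}

By Claim~\ref{cl:finite}, at least $\mathfrak c$ algebraic sets are needed to cover the points $x_t$. This contradicts $\cov(\A_G)<\mathfrak c$.
\end{proof}

\begin{lemma}\label{l:return} Let $G$ be a compactly polybounded topological group. For each neighborhood $O$ of the identity there is $d'\in\IN$ such that $P_{d'}(y)\cap O\ne\emptyset$ for all $y\in G$.
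\end{lemma}

\begin{proof} Let $C$ and $d$ witness that $G$ is compactly polybounded. We may assume that $1\in C$. Consider the compact set $L=(C^{[d]})^{-1}$. An equality $c_1x\cdots c_kx=1$ can be rewritten as
$$x\,(b_2xb_2^{-1})\cdots(b_kxb_k^{-1})=(c_2\cdots c_kc_1)^{-1},\quad\mbox{where }b_i=c_2\cdots c_i.$$
So for each $x\in G$ there is a product $s$ of at most $d-1$ conjugates of $x$, possibly empty, such that $xs\in L$.

Take an open neighborhood $O'$ of the identity with $(O')^{-1}O'\subseteq O$, and cover $L$ by finitely many left shifts of $O'$, say by $r$ of them. Define numbers $\ell_i$ by $\ell_0=0$ and $\ell_{i+1}=d(\ell_i+1)$. We claim that $d'=\ell_{r+1}$ works.

Given $y\in G$, put $w_0=1$ and $w_{i+1}=w_iys_i$, where $s_i$ is a product of at most $d-1$ conjugates of $w_iy$ chosen so that $w_{i+1}\in L$. By induction, $w_i$ is a product of at most $\ell_i$ conjugates of $y$, and $ys_i$ is a nonempty product of at most
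$$1+(d-1)(\ell_i+1)=\ell_{i+1}-\ell_i$$
conjugates of $y$. Among $w_1,\dots,w_{r+1}$ there are two elements $w_i,w_j$ with $i<j$ that lie in the same shift of $O'$. Then
$$w_i^{-1}w_j=(ys_i)\cdots(ys_{j-1})\in P_{d'}(y)\cap O.\qedhere$$
\end{proof}

\begin{proposition}\label{p:gt} Let $G$ be a compactly polybounded $\sigma$-compact locally compact group with $\cov(\A_G)<\mathfrak c$. Then there is $n\in\IN$ such that $1\in P_n(y)$ for all $y\in G$.
\end{proposition}

\begin{proof} Take $d$ and $O$ from Lemma~\ref{l:Cantor}, and then $d'$ from Lemma~\ref{l:return}. For any $y\in G$ there is $y'\in P_{d'}(y)\cap O$, and then $1\in P_d(y')\subseteq P_{dd'}(y)$.
\end{proof}

The two statements of Theorem~\ref{t:main3} are proved in the next two lemmas. In both of them we pass to a metrizable quotient, where Theorem~\ref{t:BR}(1) supplies the inequality required in Proposition~\ref{p:gt}.

\begin{lemma} Every zero-closed $\sigma$-compact locally compact group $G$ is polyfinite.
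\end{lemma}

\begin{proof} Suppose not. By Lemma~\ref{l:pf}, for each $n\in\IN$ there is $y_n\in G$ with $1\notin P_n(y_n)$. The set $P=\bigcup_{n\in\IN}P_n(y_n)$ is $\sigma$-compact and does not contain $1$. So $G\setminus P$ is an intersection of countably many neighborhoods of the identity.

By the Kakutani--Kodaira Theorem \cite[Theorem 2.B.6]{CH}, any such intersection in a $\sigma$-compact locally compact group contains a compact normal subgroup $N$ with metrizable quotient. Let $\pi:G\to G'=G/N$ be the quotient homomorphism. Since $N\cap P=\emptyset$, we have
$$1\notin\pi[P_n(y_n)]=P_n(\pi(y_n))\quad\mbox{for all }n\in\IN.$$

The group $G'$ is locally compact, $\sigma$-compact and metrizable, so $|G'|\le\mathfrak c$. It is zero-closed by Lemma~\ref{l:image}. Hence $\cov(\A_{G'})<\mathfrak c$ by Theorem~\ref{t:BR}(1), and $G'$ is compactly polybounded by Lemma~\ref{l:cp}. Now the displayed relations contradict Proposition~\ref{p:gt}.
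\end{proof}

\begin{lemma} Every zero-closed compact Hausdorff topological semigroup $X$ is polyfinite.
\end{lemma}

\begin{proof} The minimal ideal of $X$ contains an idempotent $e$, and $H=eXe$ is a compact topological group with identity $e$, see \cite[Chapter 1]{CHK}. Below, the sets $P_n(y)$ for $y\in H$ are computed in $H$.

It suffices to find $n$ such that $e\in P_n(y)$ for all $y\in H$. Indeed, for any $u,v\in X$, Lemma~\ref{l:pf} then gives a polynomial $f$ on $H$ of degree at most $n$ with $f(eue)=f(eve)=e$. The map $x\mapsto f(exe)$ is a polynomial on $X$ of the same degree that sends $u$ and $v$ to $e$.

Suppose that for each $n\in\IN$ there is $y_n\in H$ with $e\notin P_n(y_n)$. The set $P_n(y_n)$ is compact, so there is a continuous function $\varphi_n:X\to[0,1]$ which vanishes at $e$ and equals $1$ on $P_n(y_n)$. As in \cite[\S4]{BR}, we form a metrizable quotient of $X$ by means of a pseudometric. Let
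$$\rho(x,y)=\sup\big\{2^{-n}|\varphi_n(axb)-\varphi_n(ayb)|:n\in\IN,\ a,b\in X^1\big\}.$$
The compactness of $X$ makes $\rho$ continuous, and $\rho(axb,ayb)\le\rho(x,y)$ for all $a,b\in X^1$. Identifying points at distance zero, we obtain a continuous homomorphism $\pi$ of $X$ onto a compact metrizable topological semigroup $X'$.

Put $e'=\pi(e)$. Then $H'=\pi[H]=e'X'e'$ is a compact topological group. Since $\rho(e,x)\ge2^{-n}$ for $x\in P_n(y_n)$, we have
$$e'\notin\pi[P_n(y_n)]=P_n(\pi(y_n))\quad\mbox{for all }n\in\IN.$$

By Lemma~\ref{l:image} and Theorem~\ref{t:BR}(1), $\cov(\A_{X'})<\mathfrak c$. If a point $x\in H'$ satisfies $a_0xa_1\cdots xa_k=b$ in $X'$, then it also satisfies
$$(e'a_0e')\,x\,(e'a_1e')\cdots x\,(e'a_ke')=e'be',$$
an equation over $H'$. Consequently $\cov(\A_{H'})\le\cov(\A_{X'})<\mathfrak c$. Being compact, the group $H'$ is compactly polybounded. By Proposition~\ref{p:gt}, $e'\in P_n(\pi(y_n))$ for some $n$, a contradiction.
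\end{proof}

\begin{thebibliography}{99}

\bibitem{BanS} T.~Banakh, {\em A non-polybounded absolutely closed $36$-Shelah group}, arXiv:2212.01750.

\bibitem{BB} T.~Banakh, S.~Bardyla, {\em Characterizing categorically closed commutative semigroups}, J. Algebra {\bf 591} (2022), 84--110.

\bibitem{CCCS} T.~Banakh, S.~Bardyla, {\em Categorically closed countable semigroups}, arXiv:2111.14154.

\bibitem{ACS} T.~Banakh, S.~Bardyla, {\em Absolutely closed semigroups}, arXiv:2207.12778.

\bibitem{BR} T.~Banakh, A.~Rega, {\em Polyboundedness of zero-closed semigroups}, arXiv:2212.01604.

\bibitem{BST} H.~Bradford, J.~Schneider, A.~Thom, {\em The length of mixed identities for finite groups}, preprint (2023).

\bibitem{CHK} J.H.~Carruth, J.A.~Hildebrant, R.J.~Koch, {\em The Theory of Topological Semigroups}, Marcel Dekker, New York, 1983.

\bibitem{CH} Y.~Cornulier, P.~de la Harpe, {\em Metric Geometry of Locally Compact Groups}, European Mathematical Society, Z\"urich, 2016.

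\bibitem{Markov} A.A.~Markov, {\em On unconditionally closed sets}, Mat. Sbornik {\bf 18} (1946), 3--28.

\bibitem{PR} M.~Po\'or, A.~Rinot, {\em A Shelah group in ZFC}, preprint (2023).

\bibitem{Shelah} S.~Shelah, {\em On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, Amsterdam, 1980, 373--394.

\end{thebibliography}

\end{document}
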